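\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Gradient bounds by splitting]{Gradient bounds for Kolmogorov type diffusions by splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient bound of Baudoin, Gordina and Mariano for
Kolmogorov type diffusions over a complete Riemannian manifold with Ricci
curvature bounded below. The hypotheses and constants are theirs. The dynamics
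is split into heat steps and shears, and the bound follows by induction from
Bochner's formula and the chain rule, without any coupling.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gradient bounds for degenerate diffusion semigroups lead to Poincar\'e,
log-Sobolev and Harnack inequalities. The basic example is Brownian motion
together with its time integral, which goes back to A.~N.~Kolmogorov
\cite{Kolmogorov}. For this process and its linear generalizations such bounds
are now well understood (e.g.\ \cite{BGM, BGHKM, QianZhang}). Nonlinear models
are harder, as one sees from the recent study of kinetic Brownian motion in
\cite{ABBF}.

F.~Baudoin, M.~Gordina and P.~Mariano \cite{BGM} considered the process
$(B_t,\int_0^t\sigma(B_s)ds)$, where $B$ is Brownian motion on a complete
manifold $M$ with $\Ric\geqslant K$ and $\sigma:M\to\R^k$ is
$C_\sigma$-Lipschitz. Their main theorem for this process
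\cite[Theorem 4.8]{BGM} states that its semigroup satisfies
\begin{equation}\label{e.intro}
\|\nabla_pP_tf\|^q\leqslant P_t\left(\left(e^{-Kt/2}\|\nabla_pf\|
+C_\sigma\int_0^te^{-Ks/2}ds\,\|\nabla_\xi f\|\right)^q\right),
\qquad q\geqslant1.
\end{equation}
The purpose of the present note is to give a simpler proof of \eqref{e.intro}.

The proof in \cite{BGM} combines a Taylor expansion with the coupling of
Brownian motions by parallel transport. Most of the work lies in that coupling
\cite{Kendall, Cranston, vonRenesse}. Its construction uses the second variation
of arc length and has to get past the cut locus. One can also obtain a
contracting coupling from gradient estimates, by Kuwada's duality \cite{Kuwada}
followed by gluing and a limit in path space \cite{Sturm, BHS}. The
$\Gamma$-calculus approach in \cite{BGM} needs no coupling. However, it gives a
weaker bound with $q=2$, requires $\sigma$ to be $C^1$, and uses a Lyapunov
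function built from estimates of the heat kernel and its derivatives.

Our technique is to let the two parts of the generator
$\frac12\Delta_p+\langle\sigma(p),\nabla_\xi\rangle$ act one after the other for
a short time $h$. The second part generates the shear
$(p,\xi)\mapsto(p,\xi+h\sigma(p))$, which adds at most
$C_\sigma h\|\nabla_\xi f\|$ to $\|\nabla_pf\|$. The first part generates the
heat flow on $M$, which contributes the factor $e^{-Kh/2}$. After $n$ such steps
the constant in \eqref{e.intro} appears as a Riemann sum. We never solve a
degenerate equation or differentiate $\sigma$, and we use only one Brownian
motion.

The tools are classical. Alternating two flows is the Lie--Trotter method
\cite{Trotter}; see \cite{Jekel} for a use of it together with Lipschitz bounds.
Induction over sampling times is how gradient formulas for cylinder functions on
path space are proved \cite{Hsu97, Naber}, and our induction is a scalar version
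of that argument. The estimate for the heat step is due to D.~Bakry
\cite{Bakry}, in the framework of \cite{BakryEmery}. We prove it from Bochner's
formula, so that the reader can see that no construction is hidden in it. What
is new here, to our knowledge, is the observation that these tools suffice for
\eqref{e.intro}.

Section \ref{s.flat} explains the idea in the Euclidean case. Sections
\ref{s.heat} and \ref{s.split} contain the proof of \eqref{e.intro}, which is
restated as Theorem \ref{t.main}. In Sections \ref{s.gamma} and \ref{s.iter} we
recover the $\Gamma$-calculus bound of \cite{BGM} on Riemannian manifolds and
treat iterated diffusions. We do not address the results of \cite{BGM} on
reverse inequalities, on the relativistic diffusion, or on non-Riemannian base
processes. Statements in \cite{BGM} are cited by their arXiv numbering.

\section{Kolmogorov diffusion in $\R^d\times\R^d$}\label{s.flat}

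Let $B$ be a Brownian motion in $\R^d$ started at $0$, and let
\[
P_tf(p,\xi)=\E f\left(p+B_t,\ \xi+tp+\int_0^tB_sds\right).
\]
The following well-known fact contains \cite[Proposition 2.5]{BGM}.

\begin{proposition}[Euclidean gradient bound]
If $f\in C^1(\R^d\times\R^d)$ is Lipschitz and $q\geqslant1$, then
\[
\|\nabla_pP_tf\|^q\leqslant P_t\left(\|\nabla_pf+t\nabla_\xi f\|^q\right),
\qquad
\|\nabla_\xi P_tf\|^q\leqslant P_t\left(\|\nabla_\xi f\|^q\right).
\]
\end{proposition}

\begin{proof}
Differentiation under the expectation gives
$\nabla_pP_tf=P_t(\nabla_pf+t\nabla_\xi f)$ and
$\nabla_\xi P_tf=P_t\nabla_\xi f$. Now apply Jensen's inequality.
\end{proof}

The term $t\nabla_\xi f$ comes entirely from the shear
$(p,\xi)\mapsto(p,\xi+tp)$, since the heat flow in $p$ commutes with both
gradients. On a manifold there is no explicit formula to differentiate, but the
effects of the shear and of the heat flow can still be estimated separately.

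\section{Gradient bounds for a general Kolmogorov diffusion}

Throughout this section $M$ is a complete connected Riemannian manifold with
distance $d_M$ and $\Ric\geqslant K$, where $K\in\R$. We fix a point $o\in M$
and a map $\sigma:M\to\R^k$ with
$|\sigma(p)-\sigma(p')|\leqslant C_\sigma d_M(p,p')$. Let $B$ be Brownian motion
on $M$, with generator $\frac12\Delta$ and semigroup $Q_t$. We set
\[
P_tf(p,\xi)=\E_pf\left(B_t,\ \xi+\int_0^t\sigma(B_s)ds\right)
\]
and
\[
K_1(t)=e^{-Kt/2},\qquad K_2(t)=C_\sigma\int_0^te^{-Ks/2}ds.
\]
Thus $K_2(t)=C_\sigma t$ if $K=0$, and
$K_2(t)=C_\sigma\frac{1-e^{-Kt/2}}{K/2}$ otherwise.

We take for granted the basic properties of the heat kernel \cite{Grigoryan}. We
also recall that under a lower Ricci bound $B$ does not explode and
\begin{equation}\label{e.moment}
\sup_{p\in M}\ \sup_{s\leqslant t}\ \E_p\,d_M(p,B_s)^2<\infty,
\end{equation}
see \cite[Chapters 3 and 4]{HsuBook}. The role of \eqref{e.moment} in Theorem
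\ref{t.main} is only to make $P_tf$ finite for $f$ of at most quadratic growth.

For a locally Lipschitz function $g$ we write
\[
\|\nabla g\|(p)=\limsup_{p'\to p}\frac{|g(p')-g(p)|}{d_M(p,p')}.
\]
This is the length of the gradient wherever $g$ is differentiable. For $f$ on
$M\times\R^k$ we define $\|\nabla_pf\|$ and $\|\nabla_\xi f\|$ in the same way,
one variable at a time. If $\gamma$ is a geodesic segment from $p'$ to $p$, then
$|g(p)-g(p')|\leqslant\int_\gamma\|\nabla g\|$, the integral being with respect
to arc length.

\subsection{The heat step}\label{s.heat}

The following lemma is Bakry's estimate \cite{Bakry}. Its proof combines
Bochner's formula with the usual $L^2$ uniqueness argument for subsolutions of
the heat equation (cf.\ \cite{Li}).

\begin{lemma}\label{l.heat}
If $g$ is a bounded Lipschitz function on $M$ and $t>0$, then
\[
\|\nabla Q_tg\|\leqslant e^{-Kt/2}Q_t\|\nabla g\|.
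\]
\end{lemma}

\begin{proof}
Let $\chi=(1-d_M(o,\cdot)/R)_+$, which has compact support by completeness.
Suppose first that $g$ has compact support too. Put $v=e^{Kt/2}\nabla Q_tg$ and
$z=(\varepsilon^2+\|v\|^2)^{1/2}$, where $\varepsilon>0$. By Bochner's formula
and $\Ric\geqslant K$,
\[
2z\left(\tfrac12\Delta-\partial_t\right)z+\|\nabla z\|^2
=\left(\tfrac12\Delta-\partial_t\right)\|v\|^2
\geqslant\|\nabla v\|^2\geqslant\|\nabla z\|^2.
\]
Hence the smooth function $y=z-\varepsilon-Q_t\|\nabla g\|$ satisfies
$\partial_ty\leqslant\frac12\Delta y$ for $t>0$. For its positive part $w=y_+$
we get
\[
\frac{d}{dt}\int\chi^2w^2\leqslant\int\chi^2w\,\Delta y
=-\int\left(\chi^2\|\nabla w\|^2+2\chi w\langle\nabla\chi,\nabla w\rangle\right)
\leqslant\frac1{R^2}\int w^2.
\]
By the spectral theorem, $\|v\|$ and $Q_t\|\nabla g\|$ are continuous curves in
$L^2(M)$ for $t\geqslant0$, both starting at $\|\nabla g\|$. Since
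$w\leqslant(\|v\|-Q_t\|\nabla g\|)_+$, the integral $\int w^2$ is bounded on
bounded time intervals and tends to $0$ as $t\to0$. Integrating in time and
letting $R\to\infty$ gives $w=0$. The claim follows as $\varepsilon\to0$.

For general $g$, the compactly supported case gives
\[
\|\nabla Q_t(\chi g)\|\leqslant e^{-Kt/2}\left(Q_t\|\nabla g\|+R^{-1}\sup|g|\right).
\]
We integrate along geodesics, let $R\to\infty$, and use the continuity of
$Q_t\|\nabla g\|$.
\end{proof}

\subsection{Splitting}\label{s.split}

For $h>0$ let $\lambda=e^{-Kh/2}$ and
\[
Sf(p,\xi)=\E_pf\left(B_h,\ \xi+h\sigma(B_h)\right).
\]
The operator $S$ is positive and commutes with translations in $\xi$. It
preserves bounded continuous functions, because the heat kernel is a probability
density depending continuously on the starting point.

\begin{definition}
A pair $(a,b)$ of continuous functions on $M\times\R^k$ \emph{controls} a
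locally Lipschitz function $f$ if $\|\nabla_pf\|\leqslant a$ and
$\|\nabla_\xi f\|\leqslant b$.
\end{definition}

\begin{lemma}[One step]\label{l.step}
If $(a,b)$ controls $f$ and all three functions are bounded, then
$\left(\lambda S(a+C_\sigma hb),\ Sb\right)$ controls $Sf$.
\end{lemma}

\begin{proof}
Fix $\xi$ and put $\eta(p)=\xi+h\sigma(p)$ and $g(p)=f(p,\eta(p))$, so that
$Sf(\cdot,\xi)=Q_hg$. Changing one variable at a time, we find
\[
|g(p')-g(p)|\leqslant|f(p',\eta(p))-f(p,\eta(p))|
+C_\sigma h\,d_M(p,p')\max_{[\eta(p),\eta(p')]}b(p',\cdot).
\]
As $b$ is continuous, $\|\nabla g\|(p)\leqslant(a+C_\sigma hb)(p,\eta(p))$.
Lemma \ref{l.heat} now gives
$\|\nabla_pSf\|\leqslant\lambda S(a+C_\sigma hb)$. Since $S$ is positive and
commutes with translations in $\xi$, we also have
$|Sf(p,\xi')-Sf(p,\xi)|\leqslant\int_{[\xi,\xi']}Sb(p,\cdot)$. Thus $Sf$ is
Lipschitz and $\|\nabla_\xi Sf\|\leqslant Sb$.
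\end{proof}

\begin{proposition}[Integrated bound]\label{p.int}
Suppose that $t>0$, that $(a,b)$ controls $f$, and that $P_t|f|<\infty$. Then
for every $\xi\in\R^k$ and every geodesic segment $\gamma$ from $p'$ to $p$,
\begin{equation}\label{e.int}
|P_tf(p,\xi)-P_tf(p',\xi)|\leqslant\int_\gamma P_t\left(K_1(t)a+K_2(t)b\right)(\cdot,\xi).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $f,a,b$ are bounded, and take $h=t/n$. By Lemma \ref{l.step}
and induction, $S^nf$ is controlled by
\[
\left(S^n(\lambda^na+c_nb),\ S^nb\right),
\]
where $c_0=0$ and $c_{j+1}=\lambda(c_j+C_\sigma h)$. In particular,
\begin{equation}\label{e.discrete}
|S^nf(p,\xi)-S^nf(p',\xi)|\leqslant\int_\gamma S^n(\lambda^na+c_nb)(\cdot,\xi).
\end{equation}
Here $\lambda^n=K_1(t)$ and
$c_n=C_\sigma h\sum_{j=1}^ne^{-Kjh/2}\to K_2(t)$. For any bounded continuous
$u$, the Markov property and the continuity of the paths of $B$ give
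\[
S^nu(p,\xi)=\E_pu\Big(B_t,\ \xi+h\sum_{j=1}^n\sigma(B_{jh})\Big)
\longrightarrow P_tu(p,\xi).
\]
So \eqref{e.int} follows from \eqref{e.discrete} by bounded convergence.

In general we truncate. Let $\rho$ be the distance from $(o,0)$ in
$M\times\R^k$, and put $\varphi=(R-\rho/R)_+$ and
$f_R=\max(-\varphi,\min(f,\varphi))$. The function $f_R$ has compact support and
is Lipschitz, say with constant $L_R$. It is controlled by the bounded pair
$\left(\min(a+\frac1R,L_R),\ \min(b+\frac1R,L_R)\right)$. Therefore
\eqref{e.int} holds for $f_R$, with $a+\frac1R$ and $b+\frac1R$ in place of $a$
and $b$. Since $|f_R|\leqslant|f|$ and $f_R\to f$ as $R\to\infty$, dominated
convergence completes the proof.
\end{proof}

We can now prove \cite[Theorem 4.8]{BGM}.

\begin{theorem}[Bakry--\'Emery type estimate]\label{t.main}
Let $M$ be complete and connected with $\Ric\geqslant K$, and let
$\sigma:M\to\R^k$ be $C_\sigma$-Lipschitz. If $f\in C^2(M\times\R^k)$ has
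bounded Hessian, then for all $q\geqslant1$ and $t\geqslant0$,
\[
\|\nabla_pP_tf\|^q\leqslant
P_t\left(\left(K_1(t)\|\nabla_pf\|+K_2(t)\|\nabla_\xi f\|\right)^q\right).
\]
\end{theorem}

\begin{proof}
We may assume $t>0$. Since the Hessian is bounded, $f$ grows at most
quadratically and $F=K_1(t)\|\nabla_pf\|+K_2(t)\|\nabla_\xi f\|$ is Lipschitz.
Thus $P_t|f|$ and $P_tF$ are finite. Proposition \ref{p.int}, applied to $F$
with constant $a$ and $b$, shows that $P_tF$ is continuous in $p$. Applied to
$f$ and a minimizing geodesic $\gamma$, it gives
\[
|P_tf(p,\xi)-P_tf(p',\xi)|\leqslant d_M(p,p')\max_\gamma P_tF(\cdot,\xi).
\]
Letting $p'\to p$ we obtain $\|\nabla_pP_tf\|\leqslant P_tF$. Finally,
$(P_tF)^q\leqslant P_t(F^q)$ by Jensen's inequality.
\end{proof}

\begin{remark}[Differentiability]
The proof in \cite{BGM} bounds the same upper limit of difference quotients, and
takes the differentiability of $P_tf$ in $p$ for granted. It can be checked as
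follows. Fix $\xi$ and let $H_s=\langle\sigma,P_s(\nabla_\xi f)(\cdot,\xi)\rangle$.
Differentiating $s\mapsto f(B_t,\xi+\int_s^t\sigma(B_r)dr)$ and using the Markov
property, we get
\[
P_tf(\cdot,\xi)=Q_tf(\cdot,\xi)+\int_0^tQ_sH_{t-s}\,ds.
\]
The functions $P_s(\nabla_\xi f)(\cdot,\xi)$, $s\leqslant t$, are uniformly
Lipschitz by Proposition \ref{p.int}, and uniformly bounded at $o$ by
\eqref{e.moment}. Hence $H_s$ grows at most quadratically and $\|\nabla H_s\|$
at most linearly, uniformly in $s$. By Proposition \ref{p.int} with $\sigma=0$
and \eqref{e.moment}, the gradients of the smooth functions $Q_sH_{t-s}$ are
locally bounded, uniformly in $s\in(0,t)$. So $P_tf(\cdot,\xi)$ is $C^1$ by
dominated convergence.
\end{remark}

\subsection{Comparison with $\Gamma$-calculus}\label{s.gamma}

Theorem \ref{t.main} also yields the estimate of \cite[Theorem 4.3]{BGM} in the
Riemannian setting of \cite[Section 4.2]{BGM}, with no Lyapunov function. There
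the generator is $\Delta_p+\langle\sigma,\nabla_\xi\rangle$. We denote its
semigroup by $\mathcal P_t$.

\begin{corollary}[Quadratic gradient estimate]
Suppose $\kappa=C_\sigma-2K>0$, and let $c=C_\sigma/\kappa$. For
$f\in C_0^\infty(M\times\R^k)$ and $t\geqslant0$,
\[
\|\nabla_p\mathcal P_tf\|^2+c\|\nabla_\xi\mathcal P_tf\|^2
\leqslant e^{\kappa t}\,\mathcal P_t\left(\|\nabla_pf\|^2+c\|\nabla_\xi f\|^2\right).
\]
\end{corollary}

\begin{proof}
Let $b=\|\nabla_\xi f\|$ and
$F_t=e^{-Kt}\|\nabla_pf\|+C_\sigma b\int_0^te^{-Ks}ds$. Theorem \ref{t.main},
for the map $\sigma/2$ at time $2t$, gives
$\|\nabla_p\mathcal P_tf\|^2\leqslant\mathcal P_t(F_t^2)$. Differentiation under
the expectation gives $\|\nabla_\xi\mathcal P_tf\|^2\leqslant\mathcal P_t(b^2)$.
Since $\partial_tF_t=-KF_t+C_\sigma b$, we have
\[
\partial_t(F_t^2+cb^2)=-2KF_t^2+2C_\sigma F_tb\leqslant\kappa(F_t^2+cb^2),
\]
and so $F_t^2+cb^2\leqslant e^{\kappa t}(F_0^2+cb^2)$.
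\end{proof}

\subsection{Iterated Kolmogorov diffusions}\label{s.iter}

Let $I_0(t)=\sigma(B_t)$ and $I_r(t)=\xi_r+\int_0^tI_{r-1}(s)ds$ for
$1\leqslant r\leqslant m$. In this subsection $P_t$ denotes the semigroup of
$(B_t,I_1(t),\dots,I_m(t))$.

\begin{theorem}\label{t.iter}
For $f\in C_0^\infty(M\times(\R^k)^m)$, $q\geqslant1$ and $t\geqslant0$,
\[
\|\nabla_pP_tf\|^q\leqslant P_t\Big(\Big(e^{-Kt/2}\|\nabla_pf\|
+\sum_{r=1}^mJ_r(t)\|\nabla_{\xi_r}f\|\Big)^q\Big),
\]
where $J_r(t)=C_\sigma\int_0^te^{-Ks/2}\frac{(t-s)^{r-1}}{(r-1)!}ds$.
\end{theorem}

\begin{proof}
With $h=t/n$ we now use the step
\[
Sf(p,\xi)=\E_pf\left(B_h,\ \xi_1+h\sigma(B_h),\ \xi_2+h\xi_1,\ \dots,\ \xi_m+h\xi_{m-1}\right).
\]
Let $f$ be bounded and Lipschitz, with $\|\nabla_pf\|\leqslant a$ and
$\|\nabla_{\xi_r}f\|\leqslant b_r$ for bounded continuous $a$ and $b_r$. Put
$b_{m+1}=0$. Changing one variable at a time as in Lemma \ref{l.step}, we get
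\[
\|\nabla_pSf\|\leqslant\lambda S(a+C_\sigma hb_1),\qquad
\|\nabla_{\xi_r}Sf\|\leqslant S(b_r+hb_{r+1}).
\]
By induction,
\[
\|\nabla_pS^nf\|\leqslant S^n\Big(\lambda^na+\sum_{r=1}^mc_{n,r}b_r\Big),
\qquad c_{n,r}=C_\sigma h^r\sum_{j=1}^n\lambda^j\binom{n-j}{r-1}.
\]
As $n\to\infty$ we have $c_{n,r}\to J_r(t)$. Also $S^nu\to P_tu$ pointwise for
bounded continuous $u$, because the iterated Riemann sums converge along each
path. This proves \eqref{e.int} with
$P_t(e^{-Kt/2}a+\sum_rJ_r(t)b_r)$ as the integrand. We conclude as in Theorem
\ref{t.main}, where both $f$ and $F$ are now bounded and Lipschitz.
\end{proof}

\begin{remark}
For $K=0$ this is \cite[Theorem 4.13]{BGM}. For $K\neq0$ that statement has the
coefficient $1$ in place of $e^{-Kt/2}$. Theorem \ref{t.iter} improves it when
$K>0$. When $K<0$ the factor cannot be omitted in general, since for $\sigma=0$
the inequality with coefficient $1$ forces $\Ric\geqslant0$ \cite{vRS}.
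\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBF}
M.~Arnaudon, M.~B\'en\'efice, M.~Bonnefont, and D.~F\'eral, \emph{Large time
behaviour for the semigroup of the kinetic Brownian motion in the plane},
arXiv:2603.17480.

\bibitem{Bakry}
D.~Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es
riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es
XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BakryEmery}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de
Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGHKM}
F.~Baudoin, M.~Gordina, D.~Herzog, J.~Kim, and T.~Melcher, \emph{Functional
inequalities for a family of infinite-dimensional diffusions with degenerate
noise}, arXiv:2311.01440.

\bibitem{BGM}
F.~Baudoin, M.~Gordina, and P.~Mariano, \emph{Gradient bounds for Kolmogorov
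type diffusions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020),
612--636; arXiv:1803.01436.

\bibitem{BHS}
M.~Braun, K.~Habermann, and K.-T.~Sturm, \emph{Optimal transport, gradient
estimates, and pathwise Brownian coupling on spaces with variable Ricci bounds},
arXiv:1906.09186.

\bibitem{Cranston}
M.~Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct.
Anal. \textbf{99} (1991), 110--124.

\bibitem{Grigoryan}
A.~Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Studies in
Advanced Mathematics 47, 2009.

\bibitem{Hsu97}
E.~P.~Hsu, \emph{Logarithmic Sobolev inequalities on path spaces over Riemannian
manifolds}, Comm. Math. Phys. \textbf{189} (1997), 9--16.

\bibitem{HsuBook}
E.~P.~Hsu, \emph{Stochastic analysis on manifolds}, Graduate Studies in
Mathematics 38, Amer. Math. Soc., 2002.

\bibitem{Jekel}
D.~Jekel, \emph{An elementary approach to free entropy theory for convex
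potentials}, arXiv:1805.08814.

\bibitem{Kendall}
W.~S.~Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling
property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{Kolmogorov}
A.~N.~Kolmogorov, \emph{Zuf\"allige Bewegungen (zur Theorie der Brownschen
Bewegung)}, Ann. of Math. (2) \textbf{35} (1934), 116--117.

\bibitem{Kuwada}
K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls},
J. Funct. Anal. \textbf{258} (2010), 3758--3774.

\bibitem{Li}
P.~Li, \emph{Uniqueness of $L^1$ solutions for the Laplace equation and the heat
equation on Riemannian manifolds}, J. Differential Geom. \textbf{20} (1984),
447--457.

\bibitem{Naber}
A.~Naber, \emph{Characterizations of bounded Ricci curvature on smooth and
nonsmooth spaces}, arXiv:1306.6512.

\bibitem{QianZhang}
B.~Qian and B.~Zhang, \emph{Gradient bounds and Liouville property for a class
of hypoelliptic diffusion via coupling}, arXiv:2411.13788.

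\bibitem{vonRenesse}
M.-K.~von Renesse, \emph{Intrinsic coupling on Riemannian manifolds and
polyhedra}, Electron. J. Probab. \textbf{9} (2004), 411--435.

\bibitem{vRS}
M.-K.~von Renesse and K.-T.~Sturm, \emph{Transport inequalities, gradient
estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58}
(2005), 923--940.

\bibitem{Sturm}
K.-T.~Sturm, \emph{Metric measure spaces with variable Ricci bounds and
couplings of Brownian motions}, Festschrift Masatoshi Fukushima, World
Scientific, 2015, 553--575.

\bibitem{Trotter}
H.~F.~Trotter, \emph{On the product of semi-groups of operators}, Proc. Amer.
Math. Soc. \textbf{10} (1959), 545--551.

\end{thebibliography}

\end{document}
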